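\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\BA}{\mathbb{A}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Res}{\operatorname*{Res}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\DD}{\mathcal{DD}_\psi}
\newcommand{\CF}{\mathcal{F}_\psi}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fu}{\mathfrak{u}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{A Short Proof of the Double Descent Theorem}
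\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11F70; Secondary 22E50, 22E55}
\keywords{Double descent, doubling integrals, twisted Jacquet modules, isotropic flags}

\begin{abstract}
Let $\tau$ be a self-dual cuspidal representation of $\GL_n(\BA)$ with trivial central character. Ginzburg and Soudry proved that its double descent is cuspidal, and that it accounts exactly once for each cuspidal representation of the corresponding split classical or metaplectic group which lifts weakly to $\tau$. We give a short proof. An elementary classification of graded isotropic flags determines the descent at an unramified place. The same classification shows that the descent to every smaller group vanishes, and this forces cuspidality. No constant term of the descent is computed, and the endoscopic classification is not used.
\end{abstract}

\maketitle
\setcounter{section}{-1}

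\section{Introduction}

Fix a number field $F$ with adele ring $\BA$, and an irreducible, self-dual, cuspidal automorphic representation $\tau$ of $\GL_n(\BA)$ whose central character is trivial. The poles of $L(s,\tau,\wedge^2)$ and $L(s,\tau,\Sym^2)$ single out a split classical group $G$, and one wants to construct from $\tau$ the cuspidal representations of $G(\BA)$ which lift weakly to it. The automorphic descent of Ginzburg, Rallis and Soudry \cite{GRS11} produces the generic ones. The double descent of Ginzburg and Soudry \cite{GS22} produces all of them. The purpose of this paper is to give a short proof of the main theorem of \cite{GS22}.

Here is the construction when $L(s,\tau,\wedge^2)$ has a pole at $s=1$, so that $G=\SO_m$ with $m=n+1$. Let $E(f_s)$ be the Eisenstein series on $\SO_{2nm}(\BA)$ induced from $\Delta(\tau,m)|\det|^s$, where $\Delta(\tau,m)$ is the Speh representation. It has a Fourier coefficient $\CF(E(f_s))$, attached to the partition $((2n-1)^m,1^m)$, which is an automorphic function on $G(\BA)\times G(\BA)$. This is the kernel of the doubling integral of Cai, Friedberg, Ginzburg and Kaplan \cite{CFGK19}, which represents $L(s+\frac12,\sigma\times\tau)$. The double descent $\DD(\tau)$ consists of the functions $\CF(\Res_{s=1/2}E(f_s))$.

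\begin{thm}[Ginzburg--Soudry]\label{thm 0.1}
The space $\DD(\tau)$ is nonzero and cuspidal. It is the multiplicity free sum of the representations $\sigma\otimes\bar\sigma^\iota$, where $\sigma$ runs over the isomorphism classes of irreducible cuspidal representations of $G(\BA)$ which lift weakly to $\tau$, and $\iota$ is a fixed involution of $G$.
\end{thm}

The statement for all the groups, including the double covers of symplectic groups, is Theorem \ref{thm main}. The doubling integrals give the shape of the decomposition and show that no $\sigma$ is missed. The difficulty lies in the two remaining assertions. Cuspidality takes up Sec.~4--11 of \cite{GS22}, where the constant terms are computed by a long chain of root exchanges and Fourier expansions. That each summand lifts to $\tau$ is proved in Sec.~12--13, by several rounds of Mackey theory and further root exchanges.

The closest later work is that of Ito \cite{I25}. He showed that the constant terms of a double descent can be controlled through its unramified components alone, and he proved square-integrability in this way for more general parameters. His argument takes the local computation of \cite{GS22} as input, rests on Arthur's classification \cite{A13}, and does not treat metaplectic groups. Hou \cite{H26} has studied the twisted Jacquet module of the full representation induced from a Speh representation, following the orbit analysis of \cite{GS21,GS22}.

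We deduce both assertions from one piece of linear algebra, and for this we let $m$ vary. Put $r=[\frac n2]$. At almost every place, the residual representation is a constituent of a degenerate principal series $I_v$, realized on a variety of isotropic flags. A point of this variety contributes to the twisted Jacquet module only if it is equivalent to a graded flag which is shifted down by the nilpotent element defining $\CF$. Such a flag amounts to two increasing chains $B_i$, $C_i$ of isotropic subspaces in $m$-dimensional spaces, with
$$
\dim B_i-\dim C_i=\min(i,n-i).
$$
There is no solution if $[\frac m2]<r$. If $[\frac m2]=r$, the solutions are pairs of complete isotropic flags. This gives the following result (Theorem \ref{thm local}).

\begin{thm}\label{thm 0.2}
The twisted Jacquet module of $I_v$ is zero if $[\frac m2]<r$. If $[\frac m2]=r$, it is a finite extension of products of two principal series, each with the Satake parameter of $\tau_v$.
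\end{thm}

The second half is the unramified correspondence, and the two halves together give cuspidality. Indeed, a nonzero constant term would produce a cuspidal representation $\sigma_0$ of a smaller group with
$$
L^S(s,\tau\times\tau)=L^S(s,\sigma_0\times\tau)\cdot(\text{an entire function}).
$$
Then $L^S(s,\sigma_0\times\tau)$ would have a pole at $s=1$, so the double descent to the smaller group would be nonzero. This contradicts the first half.

Several ingredients are due to others. The representation $I_v$ and the scheme of Sec.~2 come from \cite{GS22}. The vanishing for smaller groups is also proved there (Prop.~3.3, Cor.~3.4), by means of wave front sets, but it is not used for cuspidality. Reading constant terms off unramified components is Ito's idea; we replace his use of \cite{A13} by the vanishing, in the spirit of first occurrence in Rallis's towers. Our localization on the flag variety follows Bernstein and Zelevinsky \cite{BZ76}, and the condition on the flags is familiar from the theory of degenerate Whittaker models \cite{MW87}. No result of \cite{GS22} is used in the proof. We quote the basic identities of the doubling method, the existence of the generic descent (only for nonvanishing), and standard facts on Eisenstein series and $L$-functions. The formula of \cite{GS22} for constant terms at the other poles is not part of the main theorem, and we do not reprove it.

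\section{Preliminaries and notation}

\noindent{\bf 1. The groups}
\medskip

Let $\tau$ be as above, with $n\geq2$, and put $r=[\frac n2]$. Fix a nontrivial character $\psi$ of $F\backslash\BA$. We work in one of four cases, each with a series of split groups $G_m$ and a distinguished value $m_\tau$.
\begin{enumerate}
\item $L(s,\tau,\wedge^2)$ has a pole at $s=1$. Here $G_m=\SO_m$ and $m_\tau=n+1$.
\item $L(s,\tau,\wedge^2)$ has a pole at $s=1$ and $L(\frac12,\tau)\neq0$. Here $G_m$ is the metaplectic double cover of $\Sp_m$ and $m_\tau=n$.
\item $L(s,\tau,\Sym^2)$ has a pole at $s=1$ and $n$ is even. Here $G_m=\SO_m$ and $m_\tau=n$.
\item $L(s,\tau,\Sym^2)$ has a pole at $s=1$ and $n$ is odd. Here $G_m=\Sp_m$ and $m_\tau=n-1$.
\end{enumerate}
In Cases (1)--(3), $n$ is even. In Case (3), $n\geq4$, since for $n=2$ the simple pole of $L(s,\tau\times\tau)$ belongs to $\wedge^2$. In all cases $[\frac{m_\tau}2]=r$. Put $\varepsilon=1$ in the orthogonal cases and $\varepsilon=-1$ otherwise. Throughout, $m$ is an integer with
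\begin{equation}\label{range}
2\leq m\leq m_\tau,\qquad m\equiv m_\tau \pmod 2,\qquad m\neq2\ \text{ if }\ \varepsilon=1,
\end{equation}
and $G=G_m$. Thus $G$ is semisimple.

In Case (2) we follow the usual conventions. Reductive and parabolic subgroups stand for their inverse images in the cover, unipotent subgroups are lifted canonically, and automorphic functions and representations are genuine. Inducing data on general linear groups are multiplied by the Weil factor $\gamma_\psi=\gamma_\psi\circ\det$. In the other cases $\gamma_\psi=1$.

Let $V$ be the $m$-dimensional split space which defines $G$, with form $\langle\, ,\rangle$. Let $V'$ be $V$ with the opposite form. Its group $G'$ is isomorphic to $G$, and we identify the two as in \cite{GS21}. Put
$$
W=V_1\oplus\cdots\oplus V_{2n-1}\oplus V',\qquad V_{<i}=V_1\oplus\cdots\oplus V_{i-1},
$$
where each $V_j$ is a copy of $V$. Pair $V_j$ with $V_{2n-j}$ by $(-1)^{n-j}\langle\, ,\rangle$, keep the form on $V'$, and make all other pairs of summands orthogonal. Then $W$ is split of dimension $2nm$. Let $H$ be its special orthogonal, symplectic or metaplectic group, according to the type of $G$, and let $\fh$ be the Lie algebra. Let $t(g,h)\in H$ act by $g\in G$ on every $V_j$ and by $h\in G'$ on $V'$.

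Give $V_j$ the degree $j-n$ and $V'$ the degree $0$. This grades $\fh=\bigoplus_d\fh_d$. Let $Q=M_QU$ be the parabolic subgroup whose factors have Lie algebras $\fh_0$ and $\fu=\bigoplus_{d>0}\fh_d$. Let $e\in\fh_{-1}$ map $V_j$ identically onto $V_{j-1}$ for $j>1$, and kill $V_1$ and $V'$. Define
$$
\psi_U(\exp x)=\psi\big(\tfrac12\tr(ex)\big),\qquad x\in\fu(\BA).
$$
This character is fixed by $t(G\times G)$. For an automorphic function $\xi$ on $H(\BA)$ put
$$
\CF(\xi)(g,h)=\int_{U(F)\backslash U(\BA)}\xi(u\,t(g,h))\,\psi_U^{-1}(u)\,du.
$$
These are the data of \cite[Sec.~1.1]{GS22} without coordinates. There, $V_{2n-1},\dots,V_{n+1}$ are the first $n-1$ blocks of $m$ coordinates, and $V_n$ is spanned by the columns of the matrix $A_H$.

Let $v$ be a finite place. To the principal series of $G(F_v)$ induced from $\gamma_\psi\cdot(\mu_1\otimes\cdots\otimes\mu_{[m/2]})$, with $\mu_j$ unramified, we attach the multiset $\{\mu_j^{\pm1}\}$, and we add the trivial character in Case (4). We call this multiset the \emph{parameter} of the principal series, and write it as $c(\sigma_v)$ for any irreducible constituent $\sigma_v$. Let $c(\tau_v)$ be the Satake parameter of $\tau_v$. A representation $\sigma$ \emph{lifts weakly} to $\tau$ if $c(\sigma_v)=c(\tau_v)$ for almost all $v$. Partial $L$-functions are formed from these multisets. We call $v$ \emph{good} if it is finite and odd, and $\tau_v,\psi_v$ are unramified.

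\medskip
\noindent{\bf 2. Eisenstein series and doubling integrals}
\medskip

For $k\geq1$, let $H_k$ be the split group of rank $nk$ of the same type as $H$, so that $H=H_m$. Let $\Delta(\tau,k)$ be the Speh representation of $\GL_{nk}(\BA)$ \cite{MW89}. Let $\rho_{k,s}$ be the normalized induction of $\Delta(\tau,k)\gamma_\psi|\det|^s$ from the Siegel parabolic subgroup of $H_k$. For a holomorphic section $f_s$, let $E_k(f_s)$ be the Eisenstein series, and put $E=E_m$. Sections are allowed to be smooth. The series and its Laurent coefficients have uniform moderate growth and depend continuously on the section \cite{L08}, and the $K$-finite sections are dense.

Let $\iota$ be the involution of $G$ used in the doubling method \cite{GS21}. We need only that it is an automorphism of $G(\BA)$ which preserves $G(F)$. Write $\varphi^\iota(h)=\varphi(h^\iota)$, and let $R$ denote right translation. For $\varphi_1,\varphi_2$ in irreducible cuspidal representations of $G(\BA)$, the doubling integral is the $L^2$-pairing
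$$
Z(f_s,\varphi_1,\varphi_2)=\big\langle \CF(E(f_s)),\ \varphi_1\otimes\bar\varphi_2^{\,\iota}\big\rangle .
$$
We quote four facts.

\smallskip
\noindent{\bf (A)} \emph{Unfolding.} There is a function $\Phi(f_s,\cdot)$, independent of $\varphi_1,\varphi_2$, such that for $\mathrm{Re}(s)$ large
$$
Z(f_s,\varphi_1,\varphi_2)=\int_{G(\BA)}\langle R(g)\varphi_2,\varphi_1\rangle\,\Phi(f_s,g)\,dg .
$$

\noindent{\bf (B)} \emph{Euler product.} Let $\sigma$ be an irreducible cuspidal representation of $G(\BA)$. Let $S$ be a finite set of places, outside which all places are good and $\sigma$ is unramified. Then one can choose $\varphi_1,\varphi_2\in\sigma$ and $f_s$, unramified outside $S$, such that
$$
Z(f_s,\varphi_1,\varphi_2)=Z_S(s)\,\frac{L^S(s+\frac12,\sigma\times\tau)}{d^S(s)},
$$
where $Z_S$ is meromorphic and does not vanish at $s=\frac12$. Here $d^S(s)$ is a finite product of functions $L^S(2s+j,\tau,\wedge^2)$ and $L^S(2s+j,\tau,\Sym^2)$ with $j\geq1$, multiplied in Case (4) by $L^S(s+\frac{m+1}2,\tau)$.

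\smallskip
For (A) and (B) see \cite{CFGK19,CFK22}, and \cite[Sec.~2--4]{GS21}, which includes the metaplectic groups. The nonvanishing of $Z_S$ is obtained by taking sections supported in the open orbit at the places of $S$. In Case (2), note that it is $\bar\varphi_1$ which is integrated. We index the $L$-function by $\sigma$, and take its parameters relative to the same $\gamma_\psi$ that occurs in $\rho_{m,s}$.

\smallskip
\noindent{\bf (C)} \emph{Generic descent} \cite[Theorem 3.1]{GRS11}. Some irreducible cuspidal representation of $G_{m_\tau}(\BA)$ lifts weakly to $\tau$.

\smallskip
\noindent{\bf (D)} \emph{Rankin--Selberg theory} \cite{JS81,CPS04}. The function $L^S(s,\tau\times\tau)$ has a simple pole at $s=1$, and its Euler product converges absolutely for $\mathrm{Re}(s)>1$. The Euler products for $\tau$, $\wedge^2\tau$ and $\Sym^2\tau$ converge absolutely for $\mathrm{Re}(s)\geq2$. If $\pi$ is a cuspidal representation of $\GL_a(\BA)$ with $a<n$, not necessarily unitary, then $L^S(s,\pi\times\tau)$ is entire.

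\section{Statement of the main theorem}

By Prop.~\ref{prop residue} below, $E(f_s)$ has at most a simple pole at $s=\frac12$. Hence its residue depends only on $f_{1/2}$, and does so equivariantly. Let $\DD(\tau,m)$ be the space of the functions
\begin{equation}\label{phi}
\phi=\CF\big(\Res_{s=1/2}E(f_s)\big).
\end{equation}
It is stable under $G(\BA)\times G(\BA)$. The \emph{double descent} of $\tau$ is $\DD(\tau)=\DD(\tau,m_\tau)$.

\begin{thm}[{\cite[Theorem 2.4]{GS22}}]\label{thm main}
In each of the four cases, $\DD(\tau)$ is nonzero and cuspidal. Let $\mathcal J$ be a set of representatives for the isomorphism classes of irreducible cuspidal representations of $G_{m_\tau}(\BA)$ which lift weakly to $\tau$. Then the closure of $\DD(\tau)$ in $L^2$ has the multiplicity free decomposition
$$
\bigoplus_{\sigma\in \mathcal J}\sigma\otimes\bar\sigma^\iota .
$$
\end{thm}

The summands can be written down. For each class $\sigma$ in the cuspidal spectrum, choose finitely many isometric embeddings $T_{\sigma,a}$ of $\sigma$ into $L^2_{\rm cusp}$, whose images are orthogonal and span the isotypic component. Let $\mathcal K_\sigma$ be the closed span of the functions
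$$
(g,h)\mapsto\sum_a (T_{\sigma,a}x)(g)\,\overline{(T_{\sigma,a}y)(h^\iota)},\qquad x,y\in\sigma .
$$
Then $\mathcal K_\sigma\cong\sigma\otimes\bar\sigma^\iota$, and we will see that this is the summand indexed by $\sigma$. When $\sigma$ has multiplicity one, it is literally the product of two spaces of cusp forms.

We reduce Theorem \ref{thm main} to the next two statements, which are proved in Sec.~4 and Sec.~5.

\begin{thm}\label{thm unr}
\begin{enumerate}
\item If $m<m_\tau$, then $\DD(\tau,m)=0$.
\item Let $m=m_\tau$, let $\phi$ be as in \eqref{phi}, and let $v$ be a good place at which $f_{1/2}$ is unramified. Then the $G(F_v)\times G(F_v)$-module generated by $\phi$ has finite length. Its irreducible subquotients have the form $\sigma_v\otimes\sigma_v'$, where $\sigma_v,\sigma_v'$ are constituents of unramified principal series with parameter $c(\tau_v)$.
\end{enumerate}
\end{thm}

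\begin{thm}\label{thm cusp}
Every function in $\DD(\tau)$ is cuspidal.
\end{thm}

The following lemma holds for every $m$ in the range \eqref{range}.

\begin{lem}\label{lem pole}
Let $\sigma$ and $S$ be as in {\rm (B)}. If $L^S(s,\sigma\times\tau)$ has a pole at $s=1$, then $\langle\phi,\varphi_1\otimes\bar\varphi_2^{\,\iota}\rangle\neq0$ for some $\varphi_1,\varphi_2\in\sigma$ and some $\phi\in\DD(\tau,m)$ which comes from a section unramified outside $S$.
\end{lem}

\begin{proof}
By (D), $d^S$ is holomorphic at $s=\frac12$. For the data in (B), the integral $Z$ therefore has a pole there. The pole is simple, since that of $E$ is, and its residue is $\langle\phi,\varphi_1\otimes\bar\varphi_2^{\,\iota}\rangle$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm main}]
Let $m=m_\tau$ and let $\phi$ be as in \eqref{phi}. It is cuspidal by Theorem \ref{thm cusp} and has uniform moderate growth. Hence it is rapidly decreasing \cite[I.2.12]{MW95} and lies in $L^2_{\rm cusp}$.

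Take $\varphi_1=T_{\sigma,a}x$ and $\varphi_2=T_{\sigma',b}y$, with $x,y$ $K$-finite. By (A) and meromorphic continuation, $\langle\phi,\varphi_1\otimes\bar\varphi_2^{\,\iota}\rangle$ depends only on the function $g\mapsto\langle R(g)\varphi_2,\varphi_1\rangle$, and vanishes when this function does. So it is zero unless $(\sigma,a)=(\sigma',b)$, and in that case it is independent of $a$. This says that $\phi\in\bigoplus_\sigma\mathcal K_\sigma$. The $\mathcal K_\sigma$ are irreducible and pairwise inequivalent. Therefore the closure of $\DD(\tau)$ is the sum of those $\mathcal K_\sigma$ which are not orthogonal to it.

If some $\phi$ has a nonzero projection to $\mathcal K_\sigma$, then $\sigma$ lifts weakly to $\tau$, by Theorem \ref{thm unr}(2). Conversely, suppose that $\sigma$ lifts weakly to $\tau$. For large $S$, $L^S(s,\sigma\times\tau)=L^S(s,\tau\times\tau)$ has a pole at $s=1$, and Lemma \ref{lem pole} shows that $\mathcal K_\sigma$ occurs. Finally, $\mathcal J$ is not empty, by (C).
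\end{proof}

\begin{rmk}
If $\sigma\in\mathcal J$, then $c(\sigma_v)=c(\tau_v)$ at \emph{every} good place where $\sigma_v$ is unramified. Indeed, Euler factors never vanish, so $L^S(s,\sigma\times\tau)$ has a pole at $s=1$ for every $S$ as in (B). Now apply Lemma \ref{lem pole} and Theorem \ref{thm unr}(2).
\end{rmk}

\section{On the residues of $E_k(f_s)$}

For linear groups the next proposition is contained in the work of Jiang, Liu and Zhang \cite{JLZ13}, whose induction goes back to Kudla and Rallis \cite{KR90}. We include the argument, since it is short, covers Case (2), and needs nothing from \cite{A13}.

\begin{prop}\label{prop residue}
Let $k\geq1$ and $0<s_0\in\frac12\BZ$. Then $E_k(f_s)$ has at most a simple pole at $s_0$, and none if $s_0>\frac k2$. For $K$-finite $f_s$, the residue is square-integrable.
\end{prop}

\begin{proof}
By density we may assume that $f_s$ is $K$-finite. Put $\lambda_j=s+j-\frac{k+1}2$. Taking constant terms embeds $\rho_{k,s}$ in the representation induced from $\tau|\det|^{\lambda_1}\otimes\cdots\otimes\tau|\det|^{\lambda_k}$ (times $\gamma_\psi$). The cuspidal support of $E_k(f_s)$ lies on the standard parabolic subgroup with Levi part $\GL_n^k$. So its poles are those of its constant term along this subgroup, or along any larger one. By Langlands' criterion \cite[I.4.11]{MW95}, the residue is square-integrable if each of its cuspidal exponents $(\mu_1,\dots,\mu_k)$ has negative partial sums $\mu_1+\cdots+\mu_j$. We prove this, together with the assertions on the poles, by induction on $k$.

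Let $\CM_H(z)$ be the global intertwining operator on $\rho_{1,z}$. Let $\CM_{\GL}(z)$ be the one attached to $\tau|\det|^{z/2}\otimes\tau|\det|^{-z/2}$ on $\GL_{2n}$. Their poles at $z>0$ are at most simple \cite[IV.3.11]{MW95}. Moreover, $\CM_H$ is holomorphic at $z\geq1$, and $\CM_{\GL}$ at $z>1$. To see this, recall that each $\tau_v$ is unitary and generic, hence induced from tempered representations with exponents in $(-\frac12,\frac12)$. So the local intertwining integrals converge at these points. The unramified places contribute, respectively,
$$
\frac{L^S(2z,\tau,\eta)}{L^S(2z+1,\tau,\eta)}\quad(\eta=\wedge^2\text{ or }\Sym^2),\qquad\frac{L^S(z,\tau\times\tau)}{L^S(z+1,\tau\times\tau)},
$$
the first being multiplied by $L^S(z,\tau)/L^S(z+1,\tau)$ in Case (4). These are holomorphic at the stated points, by (D). The constant term of $E_1(f_s)$ is $f_s+\CM_H(s)f_s$, so the case $k=1$ follows.

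Let $k\geq2$, and take the constant term along the parabolic subgroup with Levi part $\GL_n\times H_{k-1}$, as in \cite[II.1.7]{MW95}. The double cosets are indexed by the dimension $j$ of the intersection of an isotropic $n$-space with a Lagrangian. Only $j=n$ and $j=0$ contribute, since $\Delta(\tau,k)$ has no constant terms with a block size not divisible by $n$. The constant term is thus a sum of two Eisenstein series on $H_{k-1}$, induced from
\begin{equation}\label{two}
\tau|\det|^{\lambda_1}\otimes\rho_{k-1,s+\frac12}\qquad\text{and}\qquad\tau|\det|^{-\lambda_k}\otimes\rho_{k-1,s-\frac12}.
\end{equation}
Their sections are the restrictions of $f_s$ and $\CM(s)f_s$, where $\CM(s)$ is the intertwining operator which takes $(\lambda_1,\dots,\lambda_k)$ to $(-\lambda_k,\lambda_1,\dots,\lambda_{k-1})$. This operator is composed of $\CM_H(s+\frac{k-1}2)$ and the operators $\CM_{\GL}(2s+j-1)$, $1\leq j<k$. Hence it is holomorphic at $s_0\geq1$ and has at most a simple pole at $s_0=\frac12$. In the latter case, the second series in \eqref{two} is taken near $0$, where Eisenstein series induced from the discrete spectrum are holomorphic \cite[VI.2.1]{MW95}. The assertions on the poles now follow by induction.

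The first series in \eqref{two} contributes to the residue only if $s_0+\frac12\leq\frac{k-1}2$, and then $\mu_1=\lambda_1<0$. For the second, $\mu_1=-\lambda_k<0$. In both cases $(\mu_2,\dots,\mu_k)$ is an exponent either of a residue of $E_{k-1}$ at a positive point, or of a value of $E_{k-1}$ at $0$. By induction, it remains to see that the exponents of the series $E_l$ at $0$ have partial sums $\leq0$. Iterating \eqref{two}, such an exponent is a shuffle of $(\lambda_1,\dots,\lambda_a)$ and $(-\lambda_l,\dots,-\lambda_{a+1})$ for some $a$, with $\lambda_j=j-\frac{l+1}2$. Both are initial segments of $(\frac{1-l}2,\frac{3-l}2,\dots,\frac{l-1}2)$, whose partial sums are $\leq0$.
\end{proof}

Let $v$ be a good place. The multiset $c(\tau_v)$ is stable under inversion and has product $1$. So it consists of $\chi_1^{\pm1},\dots,\chi_r^{\pm1}$, together with the trivial character if $n$ is odd. By a \emph{flag} we mean a chain $X$ of isotropic subspaces of $W\otimes F_v$,
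\begin{equation}\label{flag}
0=X_0\subset X_1\subset\cdots\subset X_n,\qquad \dim X_i=mi+\min(i,n-i).
\end{equation}
Thus $X_n$ is Lagrangian. The successive quotients have dimension $m+1$ for $i\leq r$, dimension $m-1$ for $i>n-r$, and dimension $m$ in the middle if $n$ is odd. Let $P_X\subset H(F_v)$ be the stabilizer of $X$, and let $\det_i$ be the determinant on $X_i/X_{i-1}$. Define a character of $P_X$, and a degenerate principal series, by
$$
\chi_X=\gamma_\psi\cdot|{\det}_{r+1}|^{\frac{n-2r}2}\prod_{j=1}^r\chi_j({\det}_j\cdot{\det}_{n-r+j}),\qquad I_v=\Ind_{P_X}^{H(F_v)}\chi_X .
$$
In the orthogonal cases there are two orbits of flags, one for each family of Lagrangians, and so two choices of $I_v$.

\begin{prop}\label{prop Iv}
Let $v$ be a good place at which $f_{1/2}$ is unramified. For a suitable choice of $I_v$, the $H(F_v)$-module generated by $\xi=\Res_{s=1/2}E(f_s)$ is a subquotient of $I_v$.
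\end{prop}

\begin{proof}
The spherical vector in the component of $\rho_{m,1/2}$ at $v$ generates a module of finite length with a unique irreducible quotient $\Pi_v$, which is unramified. The module generated by $\xi$ is a quotient of this module. If $f_s$ is $K$-finite, it is unitary by Prop.~\ref{prop residue}, hence semisimple, hence equal to $\Pi_v$ or $0$. The linear relations among the translates of $\xi$ which express this pass to pointwise limits. So the same conclusion holds for smooth $f_s$.

The Satake parameter of $\Pi_v$ is represented by the characters $\chi|\cdot|^a$, with $\chi\in c(\tau_v)$ and $a=1-\frac m2,2-\frac m2,\dots,\frac m2$. Invert the $m$ entries which belong to $\chi_j^{-1}$. Together with those of $\chi_j$, they form two strings $\chi_j|\cdot|^a$, with $|a|\leq\frac m2$ and with $|a|\leq\frac m2-1$. These are the parameters of $\chi_j\circ\det$ on $\GL_{m+1}$ and on $\GL_{m-1}$. For odd $n$, the remaining string is the parameter of $|\det|^{1/2}$ on $\GL_m$. In the orthogonal cases, an odd number of inversions exchanges the two families of Lagrangians. Thus $\Pi_v$ is the unramified constituent of $I_v$.
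\end{proof}

\section{The correspondence at unramified places}

In this section $v$ is a good place, and all spaces and groups are taken over $F_v$. Let $J_\psi$ be the functor of $(U,\psi_U)$-coinvariants. It is exact and takes representations of $H$ to representations of $G\times G'$.

\begin{thm}\label{thm local}
If $m<m_\tau$, then $J_\psi(I_v)=0$. If $m=m_\tau$, then $J_\psi(I_v)$ has a finite filtration, each quotient of which is the tensor product of two unramified principal series with parameter $c(\tau_v)$.
\end{thm}

Call a flag $X$ \emph{graded} if each $X_i$ is the sum of its homogeneous parts. Call it \emph{relevant} if it is graded and $\psi_U$ is trivial on $U\cap P_X$. The group $G\times G'$ permutes the relevant flags. We identify each $V_j$ with $V$.

\begin{lem}\label{lem flags}
There are no relevant flags if $m<m_\tau$. If $m=m_\tau$, every relevant flag has the form
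\begin{equation}\label{shape}
X_i=V_{<i}\oplus A_i\oplus B_i\quad(1\leq i<n),\qquad X_n=V_{<n}\oplus Y,
\end{equation}
with the following data. The chains $C_1\subset\cdots\subset C_n\subset V$ and $B_1\subset\cdots\subset B_n\subset V'$ are isotropic, with
\begin{equation}\label{dims}
\dim B_i=\min(i,r),\qquad\dim C_i=\max(0,i-n+r).
\end{equation}
The space $A_i$ is $C_i^\perp$, placed in $V_i$. The space $Y$ is a Lagrangian of $V_n\oplus V'$ which meets $V_n$ in $C_n$ and $V'$ in $B_n$.

The relevant flags form finitely many $G\times G'$-orbits. The stabilizer of \eqref{shape} is the Borel subgroup $P_C\times P_B$ which fixes the two chains.
\end{lem}

\begin{proof}
Let $X$ be relevant. Extend it to a chain of length $2n$ by $X_{2n-i}=X_i^\perp$. Let $\fp$ be the Lie algebra of $P_X$ and $\fn$ its nilradical. Relevance means that $e$ is orthogonal to $\fu\cap\fp$ for the trace form. Since $\fp$ is graded and $e$ has degree $-1$, it follows that $e\in\fp^\perp=\fn$. In other words, $eX_i\subset X_{i-1}$ for $1\leq i\leq 2n$. Hence, for $1\leq i\leq n$,
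$$
V_{<i}=e^{2n-i}W\ \subset\ X_i\ \subset\ \ker e^i=V_{<i}\oplus V_i\oplus V'.
$$
Since $X$ is graded, it has the shape \eqref{shape} for some subspaces $A_i\subset V_i$ and $B_i\subset V'$, and some Lagrangian $Y\subset V_n\oplus V'$. Let $A_n$ be the projection of $Y$ to $V_n$, and let $B_n=Y\cap V'$. Put $C_i=A_i^\perp\subset V$. As $Y=Y^\perp$, we have $C_n=Y\cap V_n$.

The inclusions $X_{i-1}\subset X_i$ give $B_{i-1}\subset B_i$. The inclusions $eX_i\subset X_{i-1}$ give $A_i\subset A_{i-1}$, that is, $C_{i-1}\subset C_i$. All these spaces are isotropic, since $B_n$ and $C_n$ lie in $Y$. For $1\leq i\leq n$ we have $\dim X_i=m(i-1)+\dim A_i+\dim B_i$. So \eqref{flag} becomes
\begin{equation}\label{key}
\dim B_i-\dim C_i=\min(i,n-i).
\end{equation}
Taking $i=r$ gives $r\leq\dim B_r\leq[\frac m2]$, which is impossible if $m<m_\tau$. If $m=m_\tau$, it gives $\dim B_r=r$ and $C_r=0$. Then $B_i=B_r$ for $i\geq r$, and $C_i=0$ for $i\leq r$. Now \eqref{key} yields \eqref{dims}.

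Apart from repetitions, $B$ and $C$ are therefore complete isotropic flags in $V'$ and $V$. Pairs of such flags form finitely many orbits, with Borel stabilizers. If $m$ is even, then $Y=C_n\oplus B_n$. If $m$ is odd, then $Y$ corresponds to one of the two isotropic lines in the plane $(C_n\oplus B_n)^\perp/(C_n\oplus B_n)$, on which $P_C\times P_B$ acts trivially. The last assertions follow.
\end{proof}

Let $m=m_\tau$ and let $X$ be relevant. Choose a maximal torus of $P_C\times P_B$, and let $(a,b)$ be an element of it. Let $a_1,\dots,a_r$ and $b_1,\dots,b_r$ be its eigenvalues on the successive lines of $C$ and of $B$. For a subquotient $\mathfrak a$ of $\fh$ which is stable under the torus, write $|\mathfrak a|$ for the absolute value of the determinant of $t(a,b)$ on $\mathfrak a$.

\begin{lem}\label{lem char}
On this torus,
$$
\chi_X\,\delta_{P_X}^{1/2}\,|\fu/\fu\cap\fp|=\Big(\gamma_\psi(a)\,\delta_{P_C}^{1/2}(a)\prod_{j=1}^r\chi_j(a_j)\Big)\Big(\gamma_\psi(b)\,\delta_{P_B}^{1/2}(b)\prod_{j=1}^r\chi_j(b_j)\Big).
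$$
\end{lem}

\begin{proof}
Put $A_0=V$ and $B_0=C_0=0$. The space $X_i/X_{i-1}$ is built from the three pieces
\begin{equation}\label{pieces}
V/A_{i-1},\qquad A_i,\qquad B_i/B_{i-1},
\end{equation}
in degrees $i-1-n$, $i-n$ and $0$. Since $\det a=1$, the determinant of $a$ on $A_i$ equals its determinant on $C_i$, and its determinant on $V/A_i$ is the inverse. Hence $\det_j=b_j$ and $\det_{n-r+j}=a_j$ for $1\leq j\leq r$, while $\det_{r+1}=1$ for odd $n$. This accounts for the characters $\chi_j$.

In Case (2), the Weil factor attached to a Lagrangian is multiplicative in orthogonal direct sums, as the Weil representation is. Apply this to $X_n=V_{<n}\oplus C_n\oplus B_n$. The summand $V_{<n}$ is stable under all of $\Sp(V)$, which has no nontrivial characters, so it contributes nothing. The other two summands give $\gamma_\psi(a)\gamma_\psi(b)$.

It remains to compare the modulus characters. Choose a graded decomposition $\fh=\bar\fn\oplus\fm\oplus\fn$, stable under the torus, with $\fm\cong\bigoplus_i\mathfrak{gl}(X_i/X_{i-1})$. Subscripts will refer to the degree. We have $\fu/\fu\cap\fp\cong\bar\fn_{>0}$, which is dual to $\fn_{<0}$. Also $|\fu|=1$, since $G\times G'$ is semisimple. Therefore
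\begin{equation}\label{ratio}
\delta_{P_X}\,|\fu/\fu\cap\fp|^2=|\fn_0|\,|\fn_{>0}|\,|\bar\fn_{>0}|=|\fn_0|\,/\,|\fm_{>0}|.
\end{equation}
Put $\alpha_j=|a_1\cdots a_j|$, $\alpha_0=1$ and $\beta=|b_1\cdots b_r|$. By \eqref{pieces}, $\fm_{>0}$ is the sum, over $1\leq j\leq r$, of the spaces $\Hom(V,B_j/B_{j-1})$ and $\Hom(V/A_{n-r+j-1},A_{n-r+j})$. As $\dim A_{n-r+j}=m-j$, this gives
$$
|\fm_{>0}|=\beta^m\prod_{j=1}^r\alpha_j^{\,j-1}\alpha_{j-1}^{\,m-j}=\beta^m\,\alpha_r^{\,r-1}\prod_{j<r}\alpha_j^{\,m-2}.
$$
Next, $\fh_0$ is the sum of the algebras $\mathfrak{gl}(V_i)$, $i<n$, and the isometry algebra of $V_n\oplus V'$. Accordingly, $\fn_0$ is the sum of the spaces $\Hom(V/A_i,A_i)$, $i<n$, and the nilradical attached to $B_1\subset\cdots\subset B_r\subset Y$. The stabilizer of an isotropic $p$-space in dimension $N$ has modulus $|\det|^{N-p-\varepsilon}$. Hence
$$
|\fn_0|=\prod_{j<r}\alpha_j^{\,m}\cdot\prod_{j=1}^r|b_j|^{2m-2j+1-\varepsilon}\cdot\alpha_r^{\,m-r-\varepsilon}.
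$$
In the quotient \eqref{ratio}, the exponent of $|b_j|$ is $m-2j+1-\varepsilon$. The exponent of $|a_j|$ is $2(r-j)+(m-r-\varepsilon)-(r-1)$, which is the same number. Thus \eqref{ratio} equals $\delta_{P_C}(a)\,\delta_{P_B}(b)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm local}]
View $I_v$ as the space of smooth sections of an equivariant line bundle on an $H$-orbit of flags, where $P_X$ acts on the fibre at $X$ by $\chi_X\delta_{P_X}^{1/2}$. The finitely many $Q$-orbits $\Omega$ filter $I_v$, with quotients the spaces $\Gamma_c(\Omega)$ of compactly supported sections.

By the Bruhat decomposition, $\Omega$ contains a flag $X^0$ which is fixed by a maximal torus of $M_Q$, and so is graded. Its stabilizer in $Q$ is $(M_Q\cap P_{X^0})(U\cap P_{X^0})$. Hence $ulX^0\mapsto lX^0$, for $u\in U$ and $l\in M_Q$, is a well defined continuous map from $\Omega$ onto the set $M_QX^0$ of graded flags in $\Omega$. It is $M_Q$-equivariant, and its fibres are the $U$-orbits. By localization \cite[2.36]{BZ76}, $J_\psi(\Gamma_c(\Omega))$ is the space of sections of a $G\times G'$-equivariant sheaf on the compact set $M_QX^0$, whose stalk at $X$ is $J_\psi(\Gamma_c(UX))$.

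As a $U$-module, $\Gamma_c(UX)$ is compactly induced from the trivial character of $U\cap P_X$. So the stalk at $X$ vanishes unless $X$ is relevant. If $X$ is relevant, the stalk is a line, and its dual is spanned by
$$
f\mapsto\int_{U\cap P_X\backslash U}(u\cdot f)(X)\,\psi_U^{-1}(u)\,du .
$$
The change of variable $u\mapsto t(a,b)\,u\,t(a,b)^{-1}$ shows that the torus acts on this line by the character of Lemma \ref{lem char}. The unipotent radical of $P_C\times P_B$ consists of products of commutators, and so acts trivially.

By Lemma \ref{lem flags}, the sheaf is zero if $m<m_\tau$. If $m=m_\tau$, it is supported on finitely many compact orbits $(G\times G')/(P_C\times P_B)$. By Lemma \ref{lem char}, its sections over each of these form the normalized induction
$$
\Ind_{P_C}^{G}\big(\gamma_\psi\cdot\chi_1\otimes\cdots\otimes\chi_r\big)\otimes\Ind_{P_B}^{G'}\big(\gamma_\psi\cdot\chi_1\otimes\cdots\otimes\chi_r\big).
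$$
Both factors have parameter $c(\tau_v)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm unr}]
Let $\phi=\CF(\xi)$, where $\xi$ is the residue of $E(f_s)$. Almost every place $v$ is good with $f_{1/2}$ unramified; take any such place. On the $H(F_v)$-module generated by $\xi$, the map $\CF$ is $G(F_v)\times G(F_v)$-equivariant and factors through $J_\psi$. By Prop.~\ref{prop Iv} and exactness, the module generated by $\phi$ is a subquotient of $J_\psi(I_v)$. Now apply Theorem \ref{thm local}.
\end{proof}

\section{Cuspidality of $\DD(\tau)$, and the conclusion of the proof}

\begin{proof}[Proof of Theorem \ref{thm cusp}]
Let $m=m_\tau$, and suppose that $\phi\in\DD(\tau)$ is not cuspidal. Choose a proper standard parabolic subgroup $P=MN$ of $G\times G$, minimal among those for which the constant term $\phi_N$ is nonzero. After translating $\phi$, we may assume that
$$
\varphi=\delta_P^{-1/2}\,\phi_N\big|_{M(\BA)}
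$$
is nonzero. It has uniform moderate growth, and it is cuspidal by minimality.

For almost all $v$, the $M(F_v)$-module generated by $\varphi$ is a subquotient of the normalized Jacquet module of the module generated by $\phi$. Theorem \ref{thm unr}(2) and the geometric lemma \cite{BZ77} give the following property.
\begin{itemize}
\item[$(*)$] For almost all $v$, the $M(F_v)$-module generated by $\varphi$ has finite length. Each irreducible subquotient is a constituent of an unramified principal series of $M(F_v)$ which, induced to $G(F_v)\times G(F_v)$, has parameter $c(\tau_v)$ in both factors.
\end{itemize}
This property is inherited by the image of $\varphi$ under any $M(\BA)$-equivariant map.

We first arrange that $\varphi$ has a central character. Let $Z_M$ be the product of the centers of the general linear factors of $M$, where we count $\SO_2$ as $\GL_1$. In Case (2) we divide by $\gamma_\psi$ on these factors. The group $Z_M(F)\backslash Z_M(\BA)^1$ is compact, so after a projection we may assume that $\varphi$ transforms under it by a character. Take two places $v,w$ as in $(*)$, with different residue characteristics. The subgroup $Z_M(\BA)^1Z_M(F_v)Z_M(F_w)$ is dense in $Z_M(\BA)$. By $(*)$, the translates of $\varphi$ under this subgroup span a finite dimensional space. Such a space is closed under pointwise limits, so it is stable under $Z_M(\BA)$. Replace $\varphi$ by an eigenvector in it.

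Now a twist of $\varphi$ by a character is rapidly decreasing modulo the center \cite[I.2.12]{MW95}, and lies in $L^2_{\rm cusp}$. Projecting to an irreducible summand and undoing the twist, we obtain an irreducible cuspidal representation of $M(\BA)$ whose local components are as in $(*)$.

At least one of the two factors of $M$ is a proper Levi subgroup
$$
\GL_{n_1}\times\cdots\times\GL_{n_l}\times G_{m_0},\qquad l\geq1,\quad n_i\leq r,\quad m_0<m_\tau.
$$
Here either $m_0\leq1$, or $m_0$ is in the range \eqref{range}. Let $\pi_1\otimes\cdots\otimes\pi_l\otimes\sigma_0$ be the corresponding factor of our cuspidal representation. By $(*)$, for almost all $v$,
$$
c(\tau_v)=c(\sigma_{0,v})\sqcup\bigsqcup_{i=1}^l\big(c(\pi_{i,v})\sqcup c(\pi_{i,v})^{-1}\big).
$$
Hence, for large $S$,
$$
L^S(s,\tau\times\tau)=L^S(s,\sigma_0\times\tau)\prod_{i=1}^lL^S(s,\pi_i\times\tau)\,L^S(s,\pi_i^\vee\times\tau).
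$$
By (D), the left hand side has a pole at $s=1$, and the product over $i$ is entire, since $n_i<n$. So $L^S(s,\sigma_0\times\tau)$ has a pole at $s=1$.

If $m_0\leq1$, this function is $1$ or $L^S(s,\tau)$, and both are entire. Otherwise Lemma \ref{lem pole}, applied to $G_{m_0}$, gives $\DD(\tau,m_0)\neq0$, contrary to Theorem \ref{thm unr}(1). This proves Theorem \ref{thm cusp}, and with it Theorem \ref{thm main}.
\end{proof}

\end{document}
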